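\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bp}{\mathit{BP}}
\newcommand{\tc}{\mathit{TC}}
\newcommand{\dom}{\overline{D}}
\newcommand{\ahat}{\widehat{\alpha}}
\newcommand{\ghat}{\widehat{\gamma}}

\title{The Bipartisan Set Is the Finest Set-Monotonic, Composition-Consistent, and Regular Tournament Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bipartisan set is known to minimize the average number of chosen alternatives among stable tournament solutions. We determine when this comparison of averages can be replaced with set inclusion. \emph{(i)}~Every tournament solution that satisfies monotonicity, the strong superset property, composition-consistency, and regularity contains the bipartisan set in every tournament. This weakens the hypotheses and strengthens the conclusion of a characterization by Brandt, Brill, Seedig, and Suksompong. \emph{(ii)}~A tournament solution with the first three properties that is not regular is disjoint from the bipartisan set in some tournament. \emph{(iii)}~Such a tournament solution exists and can even be chosen to be stable. We also show that none of the other three axioms can be omitted.
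\end{abstract}

\section{Introduction}

Which alternatives does a tournament solution have to choose if it is to behave consistently? The classical answers to this question identify a \emph{finest} tournament solution with given properties, that is, one whose choice set is always contained in that of any competitor. The top cycle, the uncovered set, and the Banks set have all been characterized in this way \citep[see][]{BBH16}.

For the bipartisan set $\bp$, the support of the optimal strategy of the tournament game, the situation has been different. \citet[Thm.~6.3.10]{Lasl97} characterized it using a tailor-made condition called Copeland-dominance. \citet{BrBr26} use a rationality condition that refers to mixed strategies. The first characterization in terms of standard axioms is due to \citet[Thm.~9 and Cor.~3]{BBSS18}. Among all tournament solutions that satisfy stability, monotonicity, composition-consistency, and regularity, only $\bp$ minimizes the \emph{average} number of chosen alternatives at every order. Very recently, \citet{Bran26} showed that stability alone suffices for this conclusion, provided that the dominating alternative is chosen from each pair. He also showed that, in his theorem, stability cannot be weakened to the strong superset property~$\ahat$.

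Both proofs rely on local reversal symmetry, an identity that a stable tournament solution satisfies only if it chooses exactly half of the alternatives on average. They therefore do not apply to tournament solutions that choose slightly more. In particular, they leave open whether a tournament solution with the standard properties can discard some member of $\bp$ in exchange for larger choice sets elsewhere.

In this paper, we show that it cannot. Every tournament solution that satisfies $\ahat$, monotonicity, composition-consistency, and regularity contains $\bp$ in \emph{every} tournament (Theorem~\ref{thm:finest}). No assumption on discriminative power is made, and only one half of stability is used. This implies the characterization of \citet{BBSS18}. It neither implies nor follows from the theorem of \citet{Bran26}, which needs full stability but none of the other three axioms.

Regularity is the least appealing of the four axioms, and in view of \citeauthor{Bran26}'s theorem one would hope that it is redundant. We show that it is not. Given the other three axioms, regularity is equivalent to always intersecting $\bp$, and also to always choosing some alternative that wins at least half of its comparisons (Theorem~\ref{thm:dichotomy}). We then construct a stable, monotonic, and composition-consistent tournament solution that violates these conditions (Theorem~\ref{thm:irregular}). \citet{BHS17} asked whether stability implies regularity under mild assumptions. \citet{BBSS18} showed that monotonicity is not enough, using an example that violates composition-consistency. Our construction shows that adding composition-consistency does not help. Finally, we show that none of the four axioms in Theorem~\ref{thm:finest} can be omitted.

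\section{Tournament Solutions}

\subsection{Preliminaries}\label{sec:prelim}

A \emph{tournament} $T=(A,\succ)$ consists of a finite nonempty set $A$ of alternatives, drawn from an infinite universe, and a connex and asymmetric dominance relation $\succ$. Its \emph{order} is $|A|$. We identify subsets of $A$ with the subtournaments they induce and write $X\succ Y$ if $x\succ y$ for all $x\in X$ and $y\in Y$. For $a\in A$ and $X,Q\subseteq A$, let
\[
D(a)=\{b\in A: a\succ b\}\qquad\text{and}\qquad \dom_X(Q)=\{x\in X: \{x\}\succ Q\}.
\]
The members of $\dom_X(Q)$ are the \emph{dominators of $Q$ in $X$}. We omit braces around singletons. A \emph{Condorcet winner} of a set is a member that dominates all other members.

The skew-adjacency matrix $G=(g_{ab})$ has $g_{ab}=1$ if $a\succ b$, $g_{ab}=-1$ if $b\succ a$, and $g_{aa}=0$. The \emph{score} of $a$ is $s(a)=\sum_b g_{ab}$, and $T$ is \emph{regular} if all scores are zero. Regular tournaments exist for every odd order. The \emph{top cycle} $\tc(X)$ is the smallest nonempty subset of $X$ that dominates the rest of $X$, and $\tc(\emptyset)=\emptyset$. A nonempty set $X$ is strongly connected if and only if $\tc(X)=X$.

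A \emph{component} of $X$ is a nonempty set $M\subseteq X$ such that $x\succ M$ or $M\succ x$ for each $x\in X\setminus M$. Suppose that $A$ is partitioned into components $A_1,\dots,A_k$, called \emph{parts}. The \emph{summary} is the tournament $\tilde T$ on $\{1,\dots,k\}$ in which $i\succ j$ if and only if $A_i\succ A_j$, and $T$ is a \emph{product} with summary $\tilde T$.

A tournament of order at least three is \emph{prime} if its only components are the singletons and the whole set. Prime tournaments are strongly connected, and so are products with a prime summary. We will use the following standard fact.
\begin{itemize}
\item[(P)] In a product with a prime summary, every component other than the whole set lies within one part.
\end{itemize}
Indeed, the parts that meet a component $C$ form a component of the summary. So if $C$ meets two parts, it meets all of them. The part of an alternative outside $C$ would then dominate all other parts or be dominated by all of them, which is impossible.

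A \emph{tournament solution} $S$ assigns to every tournament a nonempty subset of its alternatives and commutes with isomorphisms. It is \emph{trivial} if it always chooses everything, and \emph{Condorcet-consistent} if it chooses only the Condorcet winner whenever there is one. We write $S\subseteq S'$ if $S(T)\subseteq S'(T)$ for all $T$. A member $S$ of a class of tournament solutions is the \emph{finest} one if $S\subseteq S'$ for all members $S'$.

To \emph{weaken} an alternative $a$ is to reverse an edge $a\succ b$.

\begin{definition}
A tournament solution $S$
\begin{itemize}
\item satisfies $\ahat$ if $S(B)\subseteq C\subseteq B$ implies $S(C)=S(B)$;
\item satisfies $\ghat$ if $S(B)=S(C)$ implies $S(B\cup C)=S(B)$;
\item is \emph{stable} if it satisfies $\ahat$ and $\ghat$ \citep{BrHa11};
\item is \emph{monotonic} if an unchosen alternative stays unchosen when it is weakened;
\item is \emph{set-monotonic} if weakening an unchosen alternative does not change the choice set \citep{Bran15};
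\item is \emph{composition-consistent} if $S(T)=\bigcup_{i\in S(\tilde T)}S(A_i)$ for every product $T$ with parts $A_i$ and summary $\tilde T$ \citep{LLL96};
\item is \emph{regular} if it chooses all alternatives of every regular tournament.
\end{itemize}
In the first two conditions, $B$ and $C$ range over the nonempty subsets of any tournament.
\end{definition}

As observed by \citet{Bran15}, monotonicity and $\ahat$ imply set-monotonicity: before and after weakening an unchosen alternative $a$, the choice set is $S(A\setminus\{a\})$. Set-monotonicity clearly implies monotonicity.

\subsection{The Bipartisan Set}

For every tournament $T$, there is exactly one probability distribution $p_T$ on $A$ with $Gp_T\le 0$ \citep{LLL93,FiRy95}. The \emph{bipartisan set} $\bp(T)$ is the support of $p_T$. It is stable, monotonic, composition-consistent, and regular \citep[see][]{Lasl97,BBSS18}. Its average size over all labeled tournaments of order $n\ge2$ is $n/2$ \citep{FiRe95}.

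\section{Coarsenings of the Bipartisan Set}

Suppose that a tournament solution discards a member of the bipartisan set. We will clone alternatives until the chosen ones are few and have negative scores. The unchosen alternatives are then so numerous that weakening them can make the whole tournament regular. Representing a mixed strategy by regular components is a familiar device \citep{Lasl97,BBSS18}, and \citet{Bran26} also combines it with the minimax theorem. The new step is the completion to a regular tournament.

We first note that Condorcet-consistency need not be assumed.

\begin{lemma}\label{lem:condorcet}
Every nontrivial, monotonic, and composition-consistent tournament solution $S$ is Condorcet-consistent.
\end{lemma}

\begin{proof}
Let $a\in A\setminus S(T)$ and replace $a$ with a component $\{a,a'\}$. Then $a'$ is unchosen, and it stays unchosen when we weaken it until $A\succ a'$. The result is a product with parts $A$ and $\{a'\}$. Hence $S$ does not choose the dominated alternative in a tournament of order two. Any tournament of order at least two with a Condorcet winner $c$ is a product with the same summary and dominating part $\{c\}$, so only $c$ is chosen.
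\end{proof}

The next lemma uses a theorem of \citet{Land53}: integers $(d_u)_{u\in U}$ are the out-degrees of a tournament on $U$ if and only if $\sum_{u\in J}d_u\ge\binom{|J|}{2}$ for all $J\subseteq U$, with equality for $J=U$.

\begin{lemma}\label{lem:completion}
Let $T=(A,\succ)$ have odd order $n$. Let $W\subseteq A$ satisfy $|W|\le n/3$ and $s(w)\le0$ for all $w\in W$. Then $T$ can be made regular by repeatedly weakening alternatives outside $W$.
\end{lemma}

\begin{proof}
Let $U=A\setminus W$. Each $w\in W$ dominates at most $(n-1)/2$ alternatives, and $|U|\ge(n-1)/2$. By reversing edges from $U$ to $W$, we can thus achieve $s(w)=0$ for all $w\in W$.

Now put $h_u=\sum_{w\in W}g_{wu}$ for $u\in U$. It suffices to orient the edges within $U$ so that each $u$ has score $h_u$ within $U$, that is, out-degree $d_u=(|U|-1+h_u)/2$. These numbers are integers because $h_u\equiv|W|\equiv|U|-1\pmod 2$. Moreover, $\sum_{u\in U}h_u=\sum_{w\in W}s(w)=0$ and $|h_u|\le|W|\le|U|/2$. For $J\subseteq U$, it follows that
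\[
\Big|\sum_{u\in J}h_u\Big|\le \frac{|U|}{2}\,\min\{|J|,|U|-|J|\}\le |J|\,(|U|-|J|).
\]
Hence $\sum_{u\in J}d_u\ge\binom{|J|}{2}$, with equality for $J=U$, and Landau's theorem applies.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
For a set-monotonic and composition-consistent tournament solution $S$, the following are equivalent.
\begin{itemize}
\item[(i)] $\bp\subseteq S$.
\item[(ii)] $S$ is regular.
\item[(iii)] $S(T)\cap\bp(T)\ne\emptyset$ for every tournament $T$.
\item[(iv)] $S$ always chooses some alternative that dominates at least half of the other alternatives.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly, (i) implies (ii) and (iii). It also implies (iv), because $\sum_a p_T(a)s(a)=-\mathbf 1^{\top}Gp_T\ge0$ \citep[cf.][]{LLL94}.

Now suppose that (i) fails. Fix $T=(A,\succ)$ such that $X=S(T)$ does not contain $\bp(T)$. By Lemma~\ref{lem:condorcet}, $S$ is Condorcet-consistent. No distribution $p$ supported on $X$ satisfies $p^{\top}G\ge0$, since it would equal $p_T$. By the minimax theorem, some distribution $r$ on $A$ satisfies $(Gr)_x<0$ for all $x\in X$. Perturbing and scaling $r$, we obtain positive integers $(r_a)_{a\in A}$ with
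\[
(Gr)_x\le-1\qquad\text{for all }x\in X.
\]
Choose an odd integer $k>\max_a r_a$ and let $m=3k|X|$.

We construct a tournament $T_1$ in two steps. First, replace each $a\in A$ with a regular tournament of order $k$. Then replace each of these $k$ alternatives with a transitive tournament of order $mr_a$, which we call a \emph{block of $a$}. Let $W$ consist of the Condorcet winners of all blocks of members of $X$. Then $|W|=m/3$, and $T_1$ has order at least $m$. Composition-consistency and Condorcet-consistency give $S(T_1)\subseteq W$.

If $w\in W$ lies in a block of $x$, the other blocks of $x$ contribute zero to its score. Its score in $T_1$ is therefore
\[
km\,(Gr)_x+mr_x-1\le m(r_x-k)-1\le -m-1.
\]
Let $T_2$ arise from $T_1$ by adding an alternative that is dominated by all others. Again by composition-consistency and Condorcet-consistency, $S(T_2)=S(T_1)\subseteq W$. In both tournaments, all members of $W$ have score at most $-m$. Thus (iv) fails.

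One of $T_1$ and $T_2$ has odd order. By Lemma~\ref{lem:completion}, it can be made regular by weakening alternatives outside $W$. By set-monotonicity, none of these steps changes the choice set. Thus (ii) fails.

Finally, in one of $T_1$ and $T_2$, the set $U$ of alternatives outside $W$ has odd size. Reorient the edges within $U$ so that $U$ becomes regular. Once more, the choice set does not change. Every $w\in W$ satisfies $\sum_{u\in U}g_{wu}\le-m+|W|<0$. Hence the uniform distribution on $U$ is the optimal strategy, and the bipartisan set is $U$. Thus (iii) fails.
\end{proof}

Since $\bp$ has all the properties involved, and since monotonicity and $\ahat$ imply set-monotonicity, we obtain our main result.

\begin{theorem}\label{thm:finest}
$\bp$ is the finest tournament solution that satisfies set-monotonicity, composition-consistency, and regularity. In particular, it is the finest tournament solution that satisfies $\ahat$, monotonicity, composition-consistency, and regularity.
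\end{theorem}

Within this class, $\bp$ is therefore optimal under every distribution of tournaments, and every nearly optimal tournament solution is close to it.

\begin{corollary}\label{cor:average}
Let $S$ satisfy $\ahat$, monotonicity, composition-consistency, and regularity. For every probability distribution over the tournaments of order $n\ge2$,
\[
\mathbb E\,|S(T)\mathbin{\triangle}\bp(T)|=\mathbb E\,|S(T)|-\mathbb E\,|\bp(T)|.
\]
In particular, if $S$ chooses on average at most $(\frac12+\varepsilon)n$ alternatives from the labeled tournaments of order $n$, then it differs from $\bp$ in at most $\varepsilon n$ alternatives on average.
\end{corollary}

Local reversal symmetry forces an average of exactly $n/2$. The case $\varepsilon=0$ thus contains Theorem~9 and Corollary~3 of \citet{BBSS18}, with $\ahat$ in place of stability.

\section{Stability without Regularity}\label{sec:irregular}

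Theorem~\ref{thm:dichotomy} leaves open whether its four conditions can fail at all. The Banks set, the minimal extending set, and the tournament equilibrium set can be disjoint from $\bp$ \citep{BrGr23}, but none of them satisfies $\ahat$. This section proves the following.

\begin{theorem}\label{thm:irregular}
There is a stable, monotonic, composition-consistent, and Condorcet-consistent tournament solution that is not regular and is disjoint from $\bp$ in some tournament. Consequently, there is no finest tournament solution with these four properties.
\end{theorem}

The construction refines the minimal covering set \citep{Dutt88} by allowing one further reason for excluding an alternative. The main task is to show that this does not destroy the uniqueness of minimal sets.

\subsection{Barriers}

Let $H$ be the tournament on the ten alternatives $v_i,d_i,e_i$ ($i\in\mathbb Z_3$) and $z$ in which
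\begin{gather*}
v_i\succ v_{i+1},\qquad d_i\succ d_{i+1},\qquad e_i\succ e_{i+1},\qquad e_i\succ d_j\ \text{ for all }i,j,\\
v_i\succ d_j\iff i=j,\qquad e_i\succ v_j\iff i=j,\qquad D(z)=\{v_0,d_2,e_0,e_1,e_2\}.
\end{gather*}
Put $V=\{v_0,v_1,v_2\}$ and $Z=H\setminus V$. The cycle $V$ has no dominator although each of its pairs has one. This pattern is borrowed from the smallest tournament in which the Banks set differs from the uncovered set. We need four properties of $H$.

\begin{itemize}
\item[(H1)] The sets $\{v_{i+1},v_{i+2}\}$, $\{d_{i-1},v_i,d_i\}$, and $\{v_0,e_1,e_2\}$ are transitive. Each has exactly one dominator, namely $d_i$, $e_i$, and $z$, respectively.
\item[(H2)] The dominators of $z$ are $d_0,d_1,v_1,v_2$, and $d_0$ dominates the other three.
\item[(H3)] $p_H$ assigns probability $3/15$ to each $v_i$, $1/15$ to each $d_i$ and $e_i$, and $0$ to $z$.
\item[(H4)] $H$ is prime.
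\end{itemize}

The first two can be read off the definition. For (H3), measure probability in units of $1/15$. Each $v_i$ dominates weight $6$ and is dominated by weight $6$. For $d_i$ and $e_i$, both weights are $7$. Alternative $z$ dominates weight $7$ and is dominated by weight $8$.

For (H4), let $C$ be a component with $|C|\ge2$. Say that an alternative \emph{splits} a set if it dominates one member and is dominated by another. If $C$ contains two members of one of the three cycles $(v_i)$, $(d_i)$, $(e_i)$, it contains that cycle. Each $v_i$ splits the other two cycles, so $V\subseteq C$. Each member of $Z$ splits $V$, so $C=H$. Now suppose that $C$ contains at most one member of each cycle. It cannot contain both $d_i$ and $e_j$, since $d_{i-1}$ splits this pair. If $d_i\in C$, then all of $C$ is dominated by $e_0,e_1,e_2$, which forces $C=\{d_i\}$. Likewise, if $e_i\in C$, then all of $C$ dominates $d_0,d_1,d_2$, which forces $C=\{e_i\}$. This leaves $C=\{v_i,z\}$, which is split by $e_i$.

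An \emph{$H$-component} of a set $X$ is a component $M$ of $X$ that is a product with summary $H$. We denote its parts by $M_h$ for $h\in H$ and write $M_Z=\bigcup_{h\in Z}M_h$.

\begin{definition}
A \emph{barrier} of $X$ is a set of one of the forms
\[
\{x\}\cup\dom_X(x)\qquad\text{or}\qquad M_Z\cup\dom_X(M),
\]
where $x\in X$ and $M$ is an $H$-component of $X$. We call $\{x\}$ and $M$, respectively, the \emph{root} of the barrier. The set $X$ \emph{blocks} a set $Q$ if some barrier of $X$ is disjoint from $Q$. A set $X\subseteq A$ is \emph{closed in $A$} if it blocks $D(a)$ for every $a\in A$.
\end{definition}

For $a\in X$, the barrier with root $\{a\}$ is disjoint from $D(a)$. So $X$ is closed if and only if every alternative outside $X$ is dominated by all members of some barrier of $X$. In particular, $A$ is closed in $A$, and closed sets are nonempty. With barriers of the first form only, the closed sets would be the externally stable sets that underlie Dutta's definition.

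Call $Q\subseteq X$ \emph{critical in $X$} if $X$ has an $H$-component $M$ such that $Q$ is disjoint from the barrier with root $M$ and meets each of $M_{v_0}$, $M_{v_1}$, and $M_{v_2}$. In that case $M\succ Q\setminus M$, and every member of $Q$ is dominated by a member of $Q\cap M$. Hence a set with a Condorcet winner is never critical.

\begin{lemma}\label{lem:barrier}
Let $K$ be a barrier of $X$.
\begin{itemize}
\item[(a)] If $Q\subseteq X\setminus K$ is not critical in $X$, then $K$ contains a barrier of $\dom_X(Q)$. In particular, $K$ contains a dominator of $Q$.
\item[(b)] $K$ contains a barrier of $\tc(X)$.
\item[(c)] There is $x\in K$ with $\tc(\dom_X(x))\subseteq K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be the root of $K$.

(a) Put $R=\dom_X(Q)$. Since $Q$ avoids $\dom_X(M)$, we have $M\succ Q\setminus M$. If $Q\cap M=\emptyset$, then $M\subseteq R$, and $K\cap R$ is the barrier of $R$ with root $M$.

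Otherwise, $M$ is an $H$-component, and $Q$ meets one or two of the parts $M_{v_j}$ and no other part. Choose $i$ such that $Q$ meets $M_{v_{i+2}}$ but not $M_{v_i}$, and pick $x\in M_{d_i}$. As $d_i\succ\{v_{i+1},v_{i+2}\}$, we have $x\in R\cap K$. Let $y\in R$ dominate $x$. Then $y\in M\cup\dom_X(M)$ and $y\notin M_{v_{i+1}}\cup M_{v_{i+2}}$. Also $y\notin M_{v_i}$, because $y$ dominates a member of $M_{v_{i+2}}$. Hence $y\in K$, and $K$ contains the barrier $\{x\}\cup\dom_R(x)$.

(b) The root $M$ is strongly connected. So either $M\subseteq\tc(X)$, in which case $K$ is a barrier of $\tc(X)$, or $\tc(X)\succ M$, in which case $\tc(X)\subseteq K$.

(c) If $M=\{x\}$, take $x$. Otherwise, take $x\in M_z$. By (H2), the nonempty set $\dom_X(M)\cup M_{d_0}\subseteq K$ lies in $\dom_X(x)$ and dominates the rest of $\dom_X(x)$. It therefore contains the top cycle of $\dom_X(x)$.
\end{proof}

\subsection{The Smallest Closed Set}

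We first show that closed sets intersect, and then that their intersection is closed. The alternating argument in the first step and the passage to sets of dominators in the second are adapted from \citet{Dutt88} and \citet{Bran11}. Critical sets require an additional argument.

\begin{lemma}\label{lem:meet}
Any two sets that are closed in $A$ intersect.
\end{lemma}

\begin{proof}
Call $(X,Y,y)$ a \emph{conflict} if $X,Y\subseteq A$ are disjoint, $y\in A\setminus X$, and
\begin{itemize}
\item[(1)] $X$ blocks $D(u)$ for all $u\in Y\cup\{y\}$, and
\item[(2)] $Y$ blocks $D(u)$ for all $u\in X$ with $u\succ y$.
\end{itemize}
Two disjoint closed sets $X$ and $Y$ form a conflict with any $y\in Y$. Suppose that there is a conflict, and choose one that minimizes $|X|+|Y|$.

By (1), some barrier $K$ of $X$ dominates $y$. By Lemma~\ref{lem:barrier}(c), there is $x\in K$ such that $X'=\tc(\dom_X(x))\subseteq K$. We claim that $(Y,X',x)$ is a conflict. Its first condition follows from (2), since $X'\cup\{x\}\subseteq K$. For its second condition, let $u\in Y$ with $u\succ x$. By (1), some barrier of $X$ is disjoint from $D(u)$, and hence from $\{x\}$. By Lemma~\ref{lem:barrier}(a) and (b), it contains a barrier of $X'$. So $X'$ blocks $D(u)$, which proves the claim. As $X'\subseteq X\setminus\{x\}$, this contradicts minimality.
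\end{proof}

\begin{lemma}\label{lem:critical}
Let $I\subseteq X$ have the following property.
\begin{itemize}
\item[$(*)$] Every subset of $I$ that has a Condorcet winner and a dominator in $X$ has a dominator in $I$.
\end{itemize}
Then $I$ blocks every $Q\subseteq I$ that is critical in $X$.
\end{lemma}

\begin{proof}
Let $M$ witness that $Q$ is critical, let $K$ be the barrier with root $M$, and let $Q'=Q\setminus M$. Recall that $M\succ Q'$. If some $c\in I\cap\dom_X(M)$ dominates $Q'$, then $c\succ Q$, and the barrier of $I$ with root $\{c\}$ is disjoint from $Q$. So assume that there is no such $c$.

Let $P$ be one of the transitive sets in (H1), with Condorcet winner $h_0$ and unique dominator $h$. We claim that if $I$ meets all parts indexed by $P$, then it meets $M_h$. Form a set $L$ from an inclusion-maximal transitive subset of $I\cap M_{h_0}$ and one member of $I$ from each other part indexed by $P$. Then $L\cup Q'$ has a Condorcet winner and is dominated by $M_h$. By $(*)$, it has a dominator $c\in I$. This alternative lies in $M\cup\dom_X(M)$, and thus in $M$ by our assumption. It is not in $M_{h_0}$ by maximality. It is not in another part indexed by $P$ either, because these parts are dominated by $M_{h_0}$. Hence the index of its part dominates $P$, so $c\in M_h$.

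The set $I\supseteq Q$ meets every $M_{v_i}$. By the claim, it meets every $M_{d_i}$, then every $M_{e_i}$, and then $M_z$. Thus $I\cap M$ is an $H$-component of $I$. Its barrier is $I\cap K$, which is disjoint from $Q$.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $X$ be closed in $A$.
\begin{itemize}
\item[(a)] If $Y$ is closed in $A$, then $X\cap Y$ is closed in $A$.
\item[(b)] If $I$ is closed in $X$, then $I$ is closed in $A$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $I=X\cap Y$. Suppose that $Q\subseteq I$ is critical in neither $X$ nor $Y$ and that $C=\dom_A(Q)$ is nonempty. For each $u\in C$, some barrier of $X$ is disjoint from $D(u)\supseteq Q$. By Lemma~\ref{lem:barrier}(a), it contains a barrier of $X\cap C$. Hence $X\cap C$ is closed in $C$, and so is $Y\cap C$. By Lemma~\ref{lem:meet}, these sets intersect, so $Q$ has a dominator in $I$. In particular, $I$ satisfies $(*)$ with respect to both $X$ and $Y$.

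Now let $a\in A$ and $Q=D(a)\cap I$. If $Q$ is critical in $X$ or in $Y$, then $I$ blocks $Q$ by Lemma~\ref{lem:critical}. Otherwise, $Q$ has a dominator $c\in I$ by the previous paragraph, and the barrier of $I$ with root $\{c\}$ is disjoint from $Q$. In both cases, $I$ blocks $D(a)$.

(b) Since $I$ is closed in $X$, it blocks every $Q\subseteq I$ that has a dominator in $X$. If such a set $Q$ has a Condorcet winner, then Lemma~\ref{lem:barrier}(a), applied to $I$, yields a dominator of $Q$ in $I$. So $(*)$ holds.

Now let $a\in A$ and $Q=D(a)\cap I$. If $Q$ is critical in $X$, then $I$ blocks $Q$ by Lemma~\ref{lem:critical}. Otherwise, since $X$ blocks $Q$, Lemma~\ref{lem:barrier}(a) yields a dominator of $Q$ in $X$. So $I$ blocks $Q$ in this case as well.
\end{proof}

By Lemma~\ref{lem:closed}(a), every tournament $T$ has a closed set that is contained in all others. We denote it by $S_H(T)$. Call $X$ \emph{irreducible} if no proper subset of $X$ is closed in $X$.

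\begin{lemma}\label{lem:stable}
$S_H(T)$ is the only irreducible set that is closed in $A$. The tournament solution $S_H$ is stable and set-monotonic.
\end{lemma}

\begin{proof}
The set $S_H(T)$ is irreducible by Lemma~\ref{lem:closed}(b). Any other closed set $X$ contains $S_H(T)$ as a proper subset that is closed in $X$. This proves the first statement.

Irreducibility of $X$ depends only on the subtournament on $X$. If $X$ is closed in $B$, then it is closed in every $C$ with $X\subseteq C\subseteq B$, which gives $\ahat$. If $X$ is closed in $B$ and in $C$, then it is closed in $B\cup C$, which gives $\ghat$. Weakening an alternative outside $X$ preserves the barriers of $X$ and enlarges none of the sets $D(a)\cap X$, which gives set-monotonicity.
\end{proof}

\subsection{Composition-Consistency}

Let $T=(A,\succ)$ be a product with parts $A_1,\dots,A_k$ and summary $\tilde T$, and let $\pi$ map the members of $A_i$ to $i$. For $Y\subseteq A$, write $Y_i=Y\cap A_i$.

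\begin{lemma}\label{lem:product}
Let $Y\subseteq A$.
\begin{itemize}
\item[(a)] If $K$ is a barrier of $Y_i$, then $K\cup\dom_Y(Y_i)$ is a barrier of $Y$. If $\tilde K$ is a barrier of $\pi(Y)$, then $Y\cap\pi^{-1}(\tilde K)$ contains a barrier of $Y$.
\item[(b)] Let $a\in A_i$, and let $K$ be a barrier of $Y$ disjoint from $D(a)$. Then $\pi(K)$ is a barrier of $\pi(Y)$ disjoint from $D(i)$. Moreover, $K$ contains a barrier of $Y_i$, or $\pi(K)\setminus\{i\}$ is a barrier of $\pi(Y)\setminus\{i\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In the first statement, keep the root. In the second, replace a root $\{j\}$ with any singleton in $Y_j$, and an $H$-component with its preimage in $Y$.

(b) Clearly, $\pi(K)\cap D(i)=\emptyset$. Let $M$ be the root of $K$. We distinguish two cases.

\emph{Case 1: $M\subseteq Y_j$ for some $j$.} Then $K\cap Y_j$ is a barrier of $Y_j$, and $\pi(K)$ is the barrier of $\pi(Y)$ with root $\{j\}$.

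\emph{Case 2: $M$ meets at least two of the sets $Y_j$.} Then $M$ is an $H$-component. Suppose that $Y_j$ meets $M$. If there were $y\in Y_j\setminus M$, then $y\succ M$ or $M\succ y$. All edges between $Y_j\cap M$ and $M\setminus Y_j$ would then point the same way, although $M$ is strongly connected. So $Y_j$ is a proper component of $M$, and by (P) it lies within one part $M_h$. Hence $\pi(M)$ is an $H$-component of $\pi(Y)$ with barrier $\pi(K)$.

It remains to prove the last assertion. If $i\notin\pi(M)$, then $\pi(K)\setminus\{i\}$ is the barrier of $\pi(Y)\setminus\{i\}$ with root $\pi(M)$. Let $i\in\pi(M)$. In Case~1, $K\cap Y_i$ is a barrier of $Y_i$. In Case~2, $Y_i\subseteq M_h$ for some $h$. If $h=v_\ell$, then $a$ would dominate $M_{d_\ell}\subseteq K$. Hence $h\in Z$, and $K$ contains all of $Y_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irregular}]
By Lemma~\ref{lem:stable}, $S_H$ is stable and set-monotonic. To prove composition-consistency, consider a product as above, and let
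\[
\tilde X=S_H(\tilde T),\qquad X=\bigcup_{i\in\tilde X}S_H(A_i),\qquad Y=S_H(T).
\]
Let $a\in A_i$. If $i\in\tilde X$, some barrier of $X_i=S_H(A_i)$ is disjoint from $D(a)$, and so is $\dom_X(X_i)$. If $i\notin\tilde X$, some barrier of $\tilde X$ dominates $i$. In both cases, $X$ blocks $D(a)$ by Lemma~\ref{lem:product}(a). Thus $X$ is closed, and $Y\subseteq X$.

By Lemma~\ref{lem:product}(b), $\pi(Y)$ is closed in $\tilde T$, so $\pi(Y)=\tilde X$. Let $i\in\tilde X$ and $a\in A_i$. Since $\tilde X$ is irreducible, $\tilde X\setminus\{i\}$ does not block $D(i)$. By Lemma~\ref{lem:product}(b) again, $Y_i$ blocks $D(a)$. Hence $Y_i$ is closed in $A_i$ and contains $X_i$. It follows that $Y=X$.

Finally, add to $H$ an alternative $a^*$ with $D(a^*)=V$. The barrier $Z$ of $H$ dominates $a^*$, so $H$ is closed and $S_H$ does not choose $a^*$. If $\bp$ did not choose $a^*$ either, the optimal strategy of the enlarged tournament would be $p_H$. This is impossible, because $p_H(V)=3/5$ by (H3). Hence $\bp\not\subseteq S_H$.

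By Lemma~\ref{lem:condorcet}, $S_H$ is Condorcet-consistent. By Theorem~\ref{thm:dichotomy}, it is not regular and is disjoint from $\bp$ in some tournament. In particular, no tournament solution is contained in both $S_H$ and $\bp$.
\end{proof}

\section{Independence of the Axioms}

By Theorem~\ref{thm:irregular}, regularity cannot be omitted from Theorem~\ref{thm:finest}, even if $\ahat$ is strengthened to stability. The other three axioms are needed as well.

\begin{remark}\label{rem:alpha}
There is a monotonic, composition-consistent, and regular tournament solution that does not contain $\bp$ (Appendix~\ref{app:alpha}).
\end{remark}

\begin{remark}\label{rem:comp}
There is a stable, monotonic, regular, and Condorcet-consistent tournament solution that does not contain $\bp$ (Appendix~\ref{app:comp}).
\end{remark}

\begin{remark}\label{rem:mon}
The bipartisan set of the reversed tournament is stable, composition-consistent, and regular \citep{BBSS18}, and it does not contain $\bp$. In the theorem of \citet{Bran26}, this is the only tournament solution that has to be ruled out by prescribing choices from pairs. In Theorem~\ref{thm:finest}, however, monotonicity cannot be replaced with Condorcet-consistency: there is a composition-consistent, regular, and Condorcet-consistent tournament solution that satisfies $\ahat$ and does not contain $\bp$ (Appendix~\ref{app:mon}).
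\end{remark}

\appendix
\section{Appendix}

All three examples use the same two tournaments. Let $H^+$ arise from $H$ by adding an alternative $t$ that dominates only $v_0$, and put $Z^+=Z\cup\{t\}$. Let $T^+$ arise from $H^+$ by adding an alternative $a^*$ with $D(a^*)=V$. In both tournaments, $z$ dominates $t$ and everything that $t$ dominates. By (H3), the optimal strategy of $H^+$ is $p_H$. As in the proof of Theorem~\ref{thm:irregular}, it follows that $a^*\in\bp(T^+)$. Each tournament solution below discards $a^*$ from $T^+$.

Both tournaments are prime. By (H4), a component contains all of $H$ or at most one member of $H$. In the first case it is the whole set, since $t$ and $a^*$ split $H$. In the second case it is a singleton: every member of $H$ dominates some member of $Z$ while $t$ and $a^*$ do not, and $v_1$ splits $\{t,a^*\}$.

\subsection{Example for Remark~\ref{rem:alpha}}\label{app:alpha}

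In this subsection, define barriers using $H^+$ and $Z^+$ instead of $H$ and $Z$. Lemma~\ref{lem:barrier}(a) and Lemma~\ref{lem:product} remain valid with the same proofs. Call $a\in A$ \emph{removable} if $a$ belongs to a set $U$ such that $K\succ U$ for some barrier $K$ of $A\setminus U$. Let $S_1(T)$ consist of all alternatives that are not removable. Then $a^*\notin S_1(T^+)$. Weakening a member of $U$ preserves $K\succ U$, so $S_1$ is monotonic.

To see that $S_1(T)\neq\emptyset$, let $a$ be the Condorcet winner of an inclusion-maximal transitive set $L\subseteq A$. Suppose that $U$ and $K$ witness that $a$ is removable. Then $L\setminus U\subseteq D(a)$ is disjoint from $K$. It is transitive and hence not critical. By Lemma~\ref{lem:barrier}(a), some member of $K$ dominates $L\setminus U$. It also dominates $U$, contradicting the maximality of $L$.

For regularity, suppose that $K\succ U\ne\emptyset$ for a barrier $K$ of $A\setminus U$. If the root of $K$ is $\{x\}$, pick $y\in U$. If it is an $H^+$-component $M$, pick $x\in M_z$ and $y\in M_t$. In both cases, $D(y)\cup\{y\}\subseteq D(x)$, so $T$ is not regular.

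For composition-consistency, we need that $a\in A_i$ is removable in a product if and only if $a$ is removable in $A_i$ or $i$ is removable in $\tilde T$. The direction from right to left follows from Lemma~\ref{lem:product}(a). For the converse, let $U$ and $K$ witness that $a$ is removable, and apply Lemma~\ref{lem:product}(b) to $Y=A\setminus U$. If $K$ contains a barrier of $Y_i$, then $a$ is removable in $A_i$. Otherwise, $\pi(K)\setminus\{i\}$ is a barrier of $\pi(Y)\setminus\{i\}$. It dominates $i$ and every $j\notin\pi(Y)$, so $i$ is removable in $\tilde T$.

\subsection{Example for Remark~\ref{rem:comp}}\label{app:comp}

Call $X\subseteq A$ \emph{special in $A$} if $X$ consists of a Condorcet winner of $A$, or if $X$ is a copy of $H^+$ whose copy $Z_X$ of $Z^+$ dominates $A\setminus X$. The set $Z_X$ is determined by $X$, because $V$ consists of the alternatives with probability $3/15$ in the optimal strategy.

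There is at most one special set. The two kinds cannot coexist, since a Condorcet winner would have to lie in the copy of $H^+$. Suppose that $X\ne Y$ are special copies of $H^+$. A member of $Z_X\setminus Y$ and a member of $Z_Y\setminus X$ would dominate each other, so we may assume that $Z_X\subseteq Y$. Every member of $Y\setminus X$ then has at least eight dominators in $Y$. In $H^+$, all alternatives except $t$ have at most six dominators. Hence $Y\setminus X$ consists of the copy of $t$ in $Y$. The single member of $X\setminus Y$ thus has at least seven dominators in $X$, namely those in $Z_Y\cap X$. It must be the copy of $t$ in $X$, which contradicts $Z_X\subseteq Y$.

Let $S_2(T)$ be the special set if there is one, and $A$ otherwise. Then $S_2$ is Condorcet-consistent and $a^*\notin S_2(T^+)$. A special set remains special when outside alternatives are deleted or weakened. A set that is special in $B$ and in $C$ is special in $B\cup C$. So $S_2$ is stable and monotonic. A regular tournament of order greater than one has no Condorcet winner. It has no special copy of $H^+$ either, since the copy of $z$ would have a higher score than that of $t$. So $S_2$ is regular.

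\subsection{Example for Remark~\ref{rem:mon}}\label{app:mon}

Every strongly connected tournament of order at least three is a product with a prime summary \citep[see][Ch.~1]{Lasl97}, and its parts are unique by (P). Define $S_3$ recursively, starting from tournaments of order one. If $T$ is not strongly connected, let $S_3(T)=S_3(\tc(A))$. Otherwise, let $S_3(T)$ be the union of the sets $S_3(A_i)$ over the parts of the prime decomposition, omitting the part of $a^*$ if the summary is isomorphic to $T^+$. This is unambiguous, because $a^*$ is the only alternative of $T^+$ with out-degree three. Clearly, $S_3$ is Condorcet-consistent and $a^*\notin S_3(T^+)$. We verify the other properties by induction on the order.

For composition-consistency, consider a product $T$ whose summary $\tilde T$ has order at least two. If $\tilde T$ is not strongly connected, the parts indexed by its top cycle form a smaller product with the same top cycle as $T$, and the induction hypothesis applies to this product. If $\tilde T$ is strongly connected, the prime decomposition of $T$ is the preimage of that of $\tilde T$, and the induction hypothesis applies to each of its parts.

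For $\ahat$, let $S_3(T)\subseteq C\subseteq A$. If $T$ is not strongly connected, then $S_3(C)=S_3(C\cap\tc(A))=S_3(T)$ by induction. Otherwise, $C$ is a product whose parts are the nonempty sets $C\cap A_i$. Its prime summary is that of $T$, except that $T^+$ may have become $H^+$. In either case the same parts contribute to the choice set, and $S_3(C\cap A_i)=S_3(A_i)$ for these parts by induction.

For regularity, note that a regular tournament is strongly connected and that its components are regular. Its prime summary is not $T^+$, since the members of the part of $z$ would have higher scores than those of the part of $t$. Hence $S_3$ chooses all of its alternatives.

\end{document}
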